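\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathrm D}
\newcommand{\Ld}{L^2_{\mathrm{div}}}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\title{A cellwise proof of the quantitative thermoviscous Darcy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
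In this paper, we give a short proof of the Darcy limit of Pan and Wang for an
inhomogeneous incompressible fluid whose viscosity depends on a quasi-static
temperature. The obstacles have size $\eps^\alpha$, $1<\alpha<3$, and spacing of
order $\eps$. We recover the stability estimate and the squared-error rates
$\eps^{\alpha-1}+\eps^{3-\alpha}$ on the torus and
$\eps^{\alpha-1}+\eps^{(3-\alpha)/2}$ in a bounded domain, under weaker
hypotheses. One divergence-free cutoff is applied twice in each cell: first to
build a comparison velocity, and then to localize the test function. This allows
the viscosity to be frozen cell by cell, so that no corrector matrix, cell
pressure, commutator or inverse of the divergence on the perforated domain is
needed. The resulting Stokes estimate involves only the $H^1$ norm of the
macroscopic velocity, and the outer wall can therefore be treated without
reference to the holes.
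\end{abstract}

\section{Introduction}

A viscous fluid passing many small obstacles feels their collective drag. For
obstacles of size $\eps^\alpha$ on a three-dimensional lattice of spacing $\eps$,
Allaire \cite{Allaire} showed that the drag dominates when $1<\alpha<3$, and that
the rescaled velocity then obeys Darcy's law. Jing, Lu and Prange \cite{JLP}
extended his error estimates to Darcy velocities that slip along the outer wall.
For obstacles comparable to the period, see Shen \cite{Shen} and, for $H^1$ data,
Lozinski \cite{Lozinski}.

Rates for evolutionary problems have been derived by the relative-energy method.
H\"ofer \cite{Hofer} treated vanishing viscosity, H\"ofer, Lu and Oschmann
\cite{HLO} treated non-Newtonian fluids, and Basari\'c, Oschmann and Pan
\cite{BOP} included a transported density. Temperature-dependent viscosity was
studied at the critical size $\alpha=3$ in \cite{FLS,PWcritical}. The quantitative
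thermoviscous limit for $1<\alpha<3$, which is our subject, is due to Pan and Wang
\cite{PW}.

Their argument compares the microscopic velocity with a Stokes lifting of the
Darcy velocity $u$. The main work is to show that this lifting is close to $u$.
Following \cite{HLO}, they multiply $u$ by Allaire's corrector matrix. This
requires Stokes problems on matching annuli, an $H^{-1}$ estimate for the jumps of
traction, and two operators that restore the divergence constraint in the presence
of holes. The variable viscosity adds commutators with the correctors and their
pressures. The wall adds a vector potential and corrector bounds on boundary
strips.

We replace all of this by a computation in one cell. The exterior Stokes flow
whose far field is the cell average of $u$ is glued directly to $u$ by a
divergence-free cutoff. The same cutoff, applied to a test field minus its cell
average, gives a function that can be inserted in the exterior problem. The
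outcome is the drag identity \eqref{eq:drag}. It needs no condition on the faces
of the cell, so each cell may be given its own constant viscosity. Summation gives
an error bound in terms of $\|u\|_2$ and $\|\nabla u\|_2$ alone
(Proposition~\ref{prop:lift}). The torus, the bounded domain and the case of zero
boundary trace then have a common proof.

Several ingredients are borrowed. The lifting, the relative energy and the
absorption of the viscosity error through an $L^\infty$ temperature bound come
from \cite{PW}, which builds on \cite{BOP}; Section~\ref{sec:hom} is a condensed
form of that argument. Modifying a solenoidal field around each hole goes back to
the restriction operators of Tartar and Allaire \cite{Allaire}, and is also the
approach of \cite{DGR,GH,Giunti}. Hillairet \cite{Hillairet} computes the drag
cell by cell against local averages in the Brinkman regime, and his method is the
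closest to ours. The cutoff itself is standard; see
\cite{Hillairet,PWcritical} and \cite[Lemma~4.2]{HJ}. Cutoffs in the distance to
the wall are used for Darcy's law in \cite{WXZ,JLP}. Our contribution is the
proof in Section~\ref{sec:lift}, which combines these devices for a variable
viscosity and $H^1$ data.

\subsection{Problem formulation}

The ambient domain $\OO$ is the unit torus $\T$ or a bounded connected domain
$\Omega\subset\R^3$ of class $C^2$. Put $\ell=\lceil\eps^{-1}\rceil^{-1}$ in the
first case and $\ell=\eps$ in the second. For a fixed $\alpha\in(1,3)$, set
\[
 a=\eps^\alpha,\qquad \tau=a/\ell,\qquad \sigma^2=\ell^3/a.
\]
We take $\eps$ so small that $\tau,\sigma\le1$. Then
\begin{equation}\label{eq:scales}
 \tau\le2\eps^{\alpha-1},\qquad \sigma^2\le\eps^{3-\alpha},\qquad
 \ell=\sigma\sqrt\tau\le\min\{\sigma,\sqrt\tau\}.
\end{equation}
Let $T_0\ni0$ be a smooth simply connected domain with connected exterior and
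$\overline{T_0}\subset B(0,1/8)$. The cells and the holes are
\[
 Q_k=\ell k+\ell(-\tfrac12,\tfrac12)^3,\qquad T_k=\ell k+a\overline{T_0}.
\]
On $\T$ the index $k$ runs over all cells. In $\Omega$ it runs over those
$k\in\mathbb Z^3$ with $\overline{Q_k}\subset\Omega$. The fluid occupies
$\Omega_\eps=\OO\setminus\bigcup_kT_k$, and the holes have total volume
$h\le C\tau^3$. The uncovered set $\Sigma=\OO\setminus\bigcup_k\overline{Q_k}$ is
empty on $\T$.

Integrals without a domain are over $\OO$. We write $\|\cdot\|_p$ for the norm of
$L^p(\OO)$, $\|\cdot\|_G$ for that of $L^2(G)$, and $\D$ for the symmetric
gradient. Define
\begin{gather*}
 \Ld=\Big\{v\in L^2(\OO;\R^3):\int v\cdot\nabla\psi=0
       \text{ for all }\psi\in H^1(\OO)\Big\},\\
 V=\Ld\cap H^1(\T)\ \text{ or }\ \Ld\cap H^1_0(\Omega),\qquad
 V_\eps=\{\phi\in V:\phi=0\text{ on every }T_k\}.
\end{gather*}
On $V_\eps$ we use the energy norm $\|\phi\|_\eps=\sigma\|\D\phi\|_2$. Integration
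by parts shows that $\sigma\|\nabla\phi\|_2=\sqrt2\,\|\phi\|_\eps$.

The data are $f\in L^\infty(\OO;\R^3)$, $g=\nabla F$ with
$F\in W^{1,\infty}(\OO)$, and a viscosity $\mu:\R\to[\mu_*,\mu^*]\subset(0,\infty)$
with Lipschitz constant $L_\mu$. The conductivity $\kappa_\eps$ equals
$\kappa_f>0$ in $\Omega_\eps$ and $\kappa_s>0$ in the holes. The microscopic
system is
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
 &\partial_t\rho_\eps+\Div(\rho_\eps u_\eps)=0,\qquad \Div u_\eps=0
   &&\text{in }\Omega_\eps,\\
 &\sigma^4\big[\partial_t(\rho_\eps u_\eps)+\Div(\rho_\eps u_\eps\otimes u_\eps)\big]
  -\Div\big(2\sigma^2\mu(\vartheta_\eps)\D u_\eps\big)+\nabla p_\eps
  =\rho_\eps f-\vartheta_\eps g&&\text{in }\Omega_\eps,\\
 &-\Div(\kappa_\eps\nabla\vartheta_\eps)=u_\eps\cdot g&&\text{in }\OO,
\end{aligned}\right.
\end{equation}
with $u_\eps=0$ on $\partial\Omega_\eps$, no heat flux through $\partial\Omega$,
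and $\int\vartheta_\eps=0$. Fix $0<\rho_*\le\rho^*$. Microscopic velocities are
always extended to the holes by zero, and microscopic densities by $\rho_*$.

For $\xi\in\R^3$, let $\Phi^\xi$ be the exterior Stokes flow of the translating
obstacle:
\begin{equation}\label{eq:ext}
 -\Delta\Phi^\xi+\nabla P^\xi=0,\quad\Div\Phi^\xi=0
 \quad\text{in }\R^3\setminus\overline{T_0},\qquad
 \Phi^\xi=\xi\quad\text{on }\overline{T_0},
\end{equation}
with $\Phi^\xi\in L^6(\R^3)$, $\nabla\Phi^\xi\in L^2(\R^3)$ and $P^\xi\in L^2$. It
depends linearly on $\xi$. The resistance matrix is given by
$M_0\xi\cdot\xi'=\int_{\R^3}\nabla\Phi^\xi:\nabla\Phi^{\xi'}$. It is symmetric and
positive definite, with extreme eigenvalues $\lambda\le\Lambda$. The effective
system in $\OO$ is
\begin{equation}\label{eq:limit}
 \partial_t\rho+u\cdot\nabla\rho=0,\qquad
 \mu(\vartheta)M_0u+\nabla p=\rho f-\vartheta g,\qquad
 -\kappa_f\Delta\vartheta=u\cdot g,
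\end{equation}
with $u(t)\in\Ld$, $\int\vartheta=0$, and $\partial_n\vartheta=0$ on
$\partial\Omega$.

\subsection{Weak solutions}

Let $\rho_*\le\rho_\eps^0\le\rho^*$ and $u_\eps^0\in L^2(\Omega_\eps;\R^3)$.

\begin{definition}[Finite-energy weak solution]\label{def:weak}
A finite-energy weak solution of \eqref{eq:micro} consists of
\[
 \rho_\eps\in C([0,T];L^2),\qquad
 u_\eps\in L^\infty(0,T;L^2)\cap L^2(0,T;V_\eps),\qquad
 \vartheta_\eps\in L^2(0,T;H^1),
\]
with $\rho_*\le\rho_\eps\le\rho^*$ and $\int\vartheta_\eps=0$, such that the
following hold.
\begin{enumerate}
\item For $b\in C^1(\R)$, the equation
$\partial_tb(\rho_\eps)+\Div(b(\rho_\eps)u_\eps)=0$ with initial value
$b(\rho_\eps^0)$ holds against all tests in $C_c^\infty([0,T)\times\overline\OO)$.
\item The momentum equation with initial momentum $\rho_\eps^0u_\eps^0$ holds
against all solenoidal tests in $C_c^\infty([0,T)\times\Omega_\eps;\R^3)$.
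\item For almost every $t$,
$\int\kappa_\eps\nabla\vartheta_\eps\cdot\nabla\psi=\int(u_\eps\cdot g)\psi$ for
all $\psi\in H^1(\OO)$.
\item For almost every $t$, with $\rho_\eps^0,u_\eps^0$ as the values at time zero,
\begin{equation}\label{eq:energy}
 \Big[\frac{\sigma^4}2\int\rho_\eps|u_\eps|^2\Big]_0^t
 +\int_0^t\!\!\int\big(2\sigma^2\mu(\vartheta_\eps)|\D u_\eps|^2
   +\kappa_\eps|\nabla\vartheta_\eps|^2\big)
 \le\int_0^t\!\!\int\rho_\eps f\cdot u_\eps.
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}[Reference solution]\label{def:ref}
A reference solution is a solution of \eqref{eq:limit} on $[0,T]$, with the heat
equation in variational form, such that $\rho$ and $\vartheta$ are Lipschitz on
$[0,T]\times\overline\OO$, $\rho_*\le\rho\le\rho^*$, and
\[
 u\in L^\infty(0,T;W^{1,\infty})\cap W^{1,\infty}(0,T;L^2),\qquad
 p\in L^\infty(0,T;H^1).
\]
\end{definition}

These classes contain the weak solutions and the reference solutions of
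\cite{PW} in both geometries. (There, the Lipschitz bound for $\rho$ in time
follows from $\partial_t\rho=-u\cdot\nabla\rho$.)

\subsection{Main results}

Let $C_P$ be any constant such that, for all small $\eps$,
\begin{equation}\label{eq:CP}
 \|\phi\|_2\le C_P\|\phi\|_\eps\qquad(\phi\in V_\eps).
\end{equation}
Let $C_H$ be any constant such that
\begin{equation}\label{eq:CH}
 \|\psi\|_\infty\le C_H\|b\|_2
\end{equation}
whenever $\psi$ and $b$ have mean zero, $\kappa$ is measurable with values between
$\kappa_f$ and $\kappa_s$, and $-\Div(\kappa\nabla\psi)=b$ with periodic or
Neumann conditions. Section~\ref{sec:prelim} shows that such constants exist. The
absorption parameter of \cite{PW} is $\chi_0$, where
\begin{equation}\label{eq:chi}
 W_0=\frac{C_P\mu^*\Lambda}{2\mu_*}\cdot\frac{\rho^*\|f\|_2}{\mu_*\lambda},\qquad
 \chi_0=\frac{2L_\mu W_0C_HC_P\|g\|_\infty}{\mu_*}.
\end{equation}

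For $\mu_*\le m\le\mu^*$ and $v\in L^2$, the Lax--Milgram theorem defines the
\emph{lifting} $\LL_mv\in V_\eps$ by
\begin{equation}\label{eq:lift}
 2\sigma^2\int m\,\D(\LL_mv):\D\phi=\int mM_0v\cdot\phi\qquad(\phi\in V_\eps).
\end{equation}
Given a reference solution, put $w(t)=\LL_{\mu(\vartheta(t))}u(t)$ and
$\eta=\|w-u\|_{L^2_tL^2_x}$. The initial discrepancy and the total error are
\begin{align*}
 \mathcal D^0&=\frac{\sigma^4}2\int_{\Omega_\eps}\rho_\eps^0|u_\eps^0-u(0)|^2
   +\frac12\|\rho_\eps^0-\rho(0)\|_2^2,\\
 \mathfrak E&=\sup_{0\le t\le T}\|\rho_\eps-\rho\|_2^2
   +\|u_\eps-u\|_{L^2_tL^2_x}^2
   +\|\vartheta_\eps-\vartheta\|_{L^2_tH^1_x}^2
   +\|\vartheta_\eps-\vartheta\|_{L^2_tL^\infty_x}^2.
\end{align*}

\begin{theorem}[Stability and quantitative homogenization]\label{thm:main}
Suppose that $\chi_0<2$, and fix a reference solution on $[0,T]$ and $q>3$. There
are $\eps_1>0$ and $C$ such that, for $0<\eps<\eps_1$, every finite-energy weak
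solution satisfies
\begin{equation}\label{eq:stab}
 \mathfrak E\le C\big(\mathcal D^0+\eta^2+|\kappa_s-\kappa_f|^2h^{2/q}+\sigma^3\big).
\end{equation}
The same holds with $w(0)$ in place of $u(0)$ in $\mathcal D^0$. Moreover,
\begin{equation}\label{eq:rate}
 \mathfrak E\le C\big(\mathcal D^0+\eps^{\alpha-1}+\eps^{\nu}\big),\qquad
 \nu=\begin{cases}
 3-\alpha&\text{if }\OO=\T\text{ or }u|_{\partial\Omega}=0,\\
 (3-\alpha)/2&\text{otherwise.}
 \end{cases}
\end{equation}
The constants $\eps_1$ and $C$ depend only on the fixed data, $T$, $q$ and the
norms in Definition~\ref{def:ref}.
\end{theorem}

\begin{corollary}[Rates for the norms]\label{cor:norms}
If $\mathcal D^0\to0$, then each norm in $\mathfrak E$ tends to zero, and so does
$\|\mu(\vartheta_\eps)-\mu(\vartheta)\|_{L^2_tL^\infty_x}$. If
$\mathcal D^0\le C\eps^{\gamma_0}$, all these norms are
$O(\eps^{\frac12\min\{\gamma_0,\alpha-1,\nu\}})$.
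\end{corollary}

These statements contain the periodic and bounded-domain limit theorems of
\cite{PW} (Theorems~1.5 and~1.11 there) and their corollaries. That paper assumes
$\chi_0\le1/2$ and, in the bounded case, $\partial\Omega\in C^{3,\beta}$ and
$u\in L^\infty_tW^{2,\infty}_x$. It also proves separate existence theorems for
\eqref{eq:micro} and \eqref{eq:limit}, which we neither use nor reprove.

Section~\ref{sec:prelim} collects two elementary estimates. Section~\ref{sec:lift}
bounds the lifting error, and Section~\ref{sec:hom} completes the proof. Throughout,
$C$ is independent of $\eps$, of the cell and of the weak solution.

\section{Preliminaries and thermal estimates}\label{sec:prelim}

Besides the Sobolev, Poincar\'e and Hardy inequalities, we use two classical facts
about a bounded Lipschitz domain $G\subset\R^3$.
\begin{itemize}
\item[(B)] For $b\in L^2(G)$ with mean zero, there is $y\in H^1_0(G;\R^3)$ with
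$\Div y=b$ and $\|\nabla y\|_G\le C_G\|b\|_G$ (Bogovski\u\i; see
\cite[Theorem~III.3.1]{Galdi}). The constant is unchanged by translating and
dilating $G$.
\item[(D)] Solenoidal $C_c^\infty(G)$ fields are dense among solenoidal $H^1_0(G)$
fields \cite[Chapter~I, Theorem~1.6]{Temam}.
\end{itemize}
We apply (B) only to $\Omega$ and to a cube with a concentric ball removed, both
of fixed shape. On a cell $Q$, with $\bar z$ the average of $z$ over $Q$, we have
\begin{equation}\label{eq:SP}
 \|z-\bar z\|_Q\le\ell\|z-\bar z\|_{L^6(Q)}\le C\ell\|\nabla z\|_Q.
\end{equation}

\begin{lemma}\label{lem:poincare}
Every $\phi\in V_\eps$ satisfies
\begin{equation}\label{eq:poincare}
 \|\phi\|_\Sigma\le C\ell\|\nabla\phi\|_2,\qquad
 \|\phi\|_2\le C\|\phi\|_\eps,\qquad
 \|\phi\|_4\le C\sigma^{-3/4}\|\phi\|_\eps.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Sigma$ lies within distance $\sqrt3\,\ell$ of $\partial\Omega$, so
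Hardy's inequality gives the first bound. Since $\phi=0$ on $T_k$, \eqref{eq:SP}
gives
$|T_k|^{1/6}|\bar\phi|=\|\phi-\bar\phi\|_{L^6(T_k)}\le C\|\nabla\phi\|_{Q_k}$.
Hence
\[
 \|\phi\|_{Q_k}\le C(\ell+\ell^{3/2}a^{-1/2})\|\nabla\phi\|_{Q_k}
 \le C\sigma\|\nabla\phi\|_{Q_k}.
\]
Summation gives the second bound. The third follows by interpolation with
$\|\phi\|_6\le C\|\phi\|_{H^1}\le C\sigma^{-1}\|\phi\|_\eps$.
\end{proof}

The next estimate is Stampacchia's \cite{Stampacchia}. We include its proof.

\begin{lemma}\label{lem:heat}
Let $\kappa$ be measurable with values between $\kappa_f$ and $\kappa_s$, let
$b\in L^2$ have mean zero, and let $G\in L^q$ with $q>3$. The mean-zero solution
$\psi\in H^1(\OO)$ of
\[
 \int\kappa\nabla\psi\cdot\nabla\varphi=\int(b\varphi+G\cdot\nabla\varphi)
 \qquad(\varphi\in H^1(\OO))
\]
satisfies $\|\psi\|_{H^1}+\|\psi\|_\infty\le C(\|b\|_2+\|G\|_q)$, with $C$
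independent of $\kappa$.
\end{lemma}

\begin{proof}
We may assume $q\le6$ and $\|b\|_2+\|G\|_q=1$. The Lax--Milgram theorem gives
$\psi$ and the bound $\|\psi\|_{H^1}\le C$. Put $\omega(j)=|\{\psi>j\}|$, and
choose $j_0\le C$ with $\omega(j_0)\le|\OO|/2$. For $j\ge j_0$, the function
$\varphi=(\psi-j)_+$ vanishes on at least half of $\OO$, so
$\|\varphi\|_6\le C\|\nabla\varphi\|_2$. Testing with $\varphi$ gives
\[
 \|\nabla\varphi\|_2\le C(\omega^{1/3}+\omega^{1/2-1/q})\le C\omega^{1/2-1/q}.
\]
The function $y(j)=\int(\psi-j)_+$ has $y'=-\omega$ almost everywhere, and
\[
 y\le\|\varphi\|_6\,\omega^{5/6}\le C(-y')^\beta,\qquad
 \beta=\tfrac43-\tfrac1q>1.
\]
Thus $(y^{1-1/\beta})'\le-1/C$ as long as $y>0$. Since $y(j_0)\le C$, the function
$y$ vanishes at some $j\le C$. This bounds $\psi$ from above, and the same
argument applies to $-\psi$.
\end{proof}

\section{A cellwise estimate for the frozen Stokes lifting}\label{sec:lift}

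\subsection{The exterior flow and the cutoff}

Split a cell $Q=Q_k$ into the ball $B=B(\ell k,\ell/4)$, which contains the hole,
and the shell $A=Q\setminus\overline B$. Write
\[
 [z]_A=\|\nabla z\|_A+\ell^{-1}\|z\|_A.
\]

\begin{lemma}[Solenoidal cutoff]\label{lem:cut}
For each solenoidal $z\in H^1(Q;\R^3)$ there is a solenoidal
$z^\sharp\in H^1_0(Q;\R^3)$ with $z^\sharp=z$ on $B$ and $[z^\sharp]_A\le C[z]_A$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$ and
$|\nabla\zeta|\le C/\ell$. The function $\Div(\zeta z)=\nabla\zeta\cdot z$ vanishes
on $B$ and has integral zero. By (B) it is the divergence of some $y\in H^1_0(A)$
with $[y]_A\le C\|\nabla y\|_A\le C\ell^{-1}\|z\|_A$. Set $z^\sharp=\zeta z-y$.
\end{proof}

\begin{lemma}[Rescaled exterior flow]\label{lem:ext}
The field $\Phi(x)=\Phi^\xi((x-\ell k)/a)$ satisfies
\begin{equation}\label{eq:Phi}
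 \sigma\|\nabla\Phi\|_Q\le C\ell^{3/2}|\xi|,\qquad
 \|\Phi\|_Q+\sigma[\Phi]_A\le C\sqrt\tau\,\ell^{3/2}|\xi|.
\end{equation}
If $\psi\in H^1_0(Q;\R^3)$ is solenoidal and equals a constant $c$ on the hole, then
\begin{equation}\label{eq:recip}
 2\int_Q\D\Phi:\D\psi=aM_0\xi\cdot c.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, $\|\nabla\Phi\|_Q+\|\Phi\|_{L^6(Q)}\le Ca^{1/2}|\xi|$. Together with
$\|\Phi\|_Q\le\ell\|\Phi\|_{L^6(Q)}$, this gives the two bounds on $Q$.

Extend $P^\xi$ by zero. Then $-\Delta\Phi^\xi+\nabla P^\xi$ is a distribution
supported in $\overline{T_0}$, and $\Phi^\xi$ is its convolution with the Stokes
fundamental solution. Indeed, the difference is a tempered solution of the
homogeneous Stokes system, hence a polynomial, and it lies in $L^6$ near infinity.
The fundamental solution is smooth off the origin and homogeneous of degree $-1$.
We thus have the classical decay
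\[
 |\Phi^\xi(y)|+|y|\,|\nabla\Phi^\xi(y)|\le C|\xi|/|y|\qquad(|y|\ge1/4).
\]
Consequently $|\Phi|+\ell|\nabla\Phi|\le C\tau|\xi|$ on $A$. Since
$\sigma\tau/\ell=\sqrt\tau$, this completes \eqref{eq:Phi}.

For \eqref{eq:recip}, extend $\psi$ by zero and rescale the hole to $T_0$, which
accounts for the factor $a$. The field $\psi-\Phi^c$ is solenoidal, has finite
energy and vanishes on $T_0$. Testing \eqref{eq:ext} with it gives
\[
 \int_{\R^3}\nabla\Phi^\xi:\nabla\psi
 =\int_{\R^3}\nabla\Phi^\xi:\nabla\Phi^c=M_0\xi\cdot c.
\]
The left side equals $2\int_{\R^3}\D\Phi^\xi:\D\psi$ because $\Div\psi=0$.
\end{proof}

\subsection{Estimates for the frozen lifting}

Taking $\phi=\LL_mv$ in \eqref{eq:lift} gives
\begin{equation}\label{eq:Lbound}
 \|\LL_mv\|_\eps\le\frac{C_P\mu^*\Lambda}{2\mu_*}\|v\|_2\qquad(v\in L^2).
\end{equation}
The following proposition is the central step.

\begin{proposition}[Lifting error]\label{prop:lift}
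Let $m\in W^{1,\infty}(\OO)$ with $\mu_*\le m\le\mu^*$. For every $v\in V$,
\[
 \|\LL_mv-v\|_2\le Cr,\qquad r=\sqrt\tau\,\|v\|_2+\sigma\|\nabla v\|_2,
\]
where $C$ depends on $m$ only through $\mu_*$, $\mu^*$ and $\|\nabla m\|_\infty$.
\end{proposition}

\begin{proof}
In a cell $Q=Q_k$, let $\xi=\bar v$ and let $\Phi$ be as in Lemma~\ref{lem:ext}.
Put $r_k=\sqrt\tau\,\|v\|_Q+\sigma\|\nabla v\|_Q$. Note that
$\ell^{3/2}|\xi|\le\|v\|_Q$ and $\sum_kr_k^2\le r^2$, the latter by Minkowski's
inequality.

\emph{Step 1: the comparison field.} Set
\[
 z=\xi-\Phi-v,\qquad U=v+z^\sharp\ \text{ in }Q,\qquad U=v\ \text{ in }\Sigma.
\]
Each $z^\sharp$ is solenoidal and vanishes on the faces of its cell. On $B$ we have
$U=\xi-\Phi$, which vanishes on the hole. Hence $U\in V_\eps$. By \eqref{eq:SP},
\eqref{eq:Phi} and $\ell\le\sigma$, we have $\|z\|_Q+\sigma[z]_A\le Cr_k$.
Lemma~\ref{lem:cut} then gives
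\begin{equation}\label{eq:U}
 \|U-v\|_Q+\sigma\|\nabla U\|_A\le Cr_k.
\end{equation}

\emph{Step 2: the drag identity.} Given $\phi\in V_\eps$, set
\[
 \psi=(\bar\phi-\phi)^\sharp.
\]
Then $\psi=\bar\phi$ on the hole, and $\|\nabla\psi\|_A\le C\|\nabla\phi\|_Q$ by
\eqref{eq:SP}. On $B$ we have $\D\psi=-\D\phi$ and $\D\Phi=-\D U$. Multiplying
\eqref{eq:recip} by $\sigma^2$ and using $\sigma^2a=|Q|$, we obtain
\begin{equation}\label{eq:drag}
 \int_QM_0\xi\cdot\phi=2\sigma^2\int_B\D U:\D\phi+2\sigma^2\int_A\D\Phi:\D\psi.
\end{equation}

\emph{Step 3: freezing the viscosity.} Let $m_k=m(\ell k)$, so that
$|m-m_k|\le C\ell$ on $Q$. Multiplying \eqref{eq:drag} by $m_k$ gives
\begin{align*}
 \int_Q\big(2\sigma^2m\,\D U:\D\phi-mM_0v\cdot\phi\big)
 &=2\sigma^2\int_A\big(m\,\D U:\D\phi-m_k\,\D\Phi:\D\psi\big)\\
 &\quad+2\sigma^2\int_B(m-m_k)\,\D U:\D\phi+\int_QM_0(m_k\xi-mv)\cdot\phi.
\end{align*}
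By \eqref{eq:U}, \eqref{eq:Phi} and \eqref{eq:SP}, the three terms on the right
are bounded in absolute value by constant multiples of
\[
 r_k\,\sigma\|\nabla\phi\|_Q,\qquad
 \ell\|v\|_Q\,\sigma\|\nabla\phi\|_Q,\qquad
 \ell\big(\|v\|_Q+\|\nabla v\|_Q\big)\|\phi\|_Q.
\]
By \eqref{eq:scales}, their sum is at most
$Cr_k(\sigma\|\nabla\phi\|_Q+\|\phi\|_Q)$. On $\Sigma$, where $U=v$, the same
integrand contributes at most
\[
 C\sigma^2\|\nabla v\|_2\|\nabla\phi\|_2+C\ell\|v\|_2\|\nabla\phi\|_2
 \le Cr\|\phi\|_\eps,
\]
by \eqref{eq:poincare} and $\ell=\sigma\sqrt\tau$. Sum over the cells, and use the
Cauchy--Schwarz inequality, \eqref{eq:CP} and \eqref{eq:lift}. The result is
\[
 \Big|2\sigma^2\int m\,\D(U-\LL_mv):\D\phi\Big|\le Cr\|\phi\|_\eps.
\]
The choice $\phi=U-\LL_mv$ gives $\|U-\LL_mv\|_2\le Cr$. Finally,
$\|U-v\|_2\le Cr$ by \eqref{eq:U}.
\end{proof}

\subsection{The outer wall}

Since $\LL_m$ is uniformly bounded on $L^2$, a velocity that slips along the wall
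only has to be approximated by an element of $V$. The holes play no part in this.

\begin{corollary}\label{cor:wall}
Let $m$ be as in Proposition~\ref{prop:lift}, and let $u\in\Ld\cap W^{1,\infty}$.
For small $\eps$,
\[
 \|\LL_mu-u\|_2^2\le C\|u\|_{W^{1,\infty}}^2\cdot
 \begin{cases}\tau+\sigma^2&\text{if }u\in V,\\
 \tau+\sigma&\text{in general.}\end{cases}
\]
\end{corollary}

\begin{proof}
The first case is Proposition~\ref{prop:lift}, and it covers $\OO=\T$. So let
$\OO=\Omega$ and $\|u\|_{W^{1,\infty}}=1$. Put
$\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and
$\zeta=\min\{\delta/\sigma,1\}$. Near the $C^2$ boundary, $u\cdot\nabla\delta$ is
Lipschitz, and it vanishes on $\partial\Omega$. Hence
$|u\cdot\nabla\delta|\le C\delta$ there. It follows that
\[
 \Div(\zeta u)=\sigma^{-1}(u\cdot\nabla\delta)\,\mathbf 1_{\{\delta<\sigma\}}
\]
is bounded by $C$ and supported in a set of measure at most $C\sigma$. It has mean
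zero because $\zeta u\in H^1_0(\Omega)$. By (B), it equals $\Div y$ for some
$y\in H^1_0(\Omega)$ with $\|y\|_{H^1}\le C\sqrt\sigma$. Then $v=\zeta u-y$ lies in
$V$, and
\[
 \|u-v\|_2+\sigma\|\nabla v\|_2\le C\sqrt\sigma.
\]
Now \eqref{eq:Lbound}, \eqref{eq:CP} and Proposition~\ref{prop:lift} give
\[
 \|\LL_mu-u\|_2\le C\|u-v\|_2+\|\LL_mv-v\|_2\le C(\sqrt\tau+\sqrt\sigma).\qedhere
\]
\end{proof}

\section{Quantitative homogenization}\label{sec:hom}

\subsection{Relative-energy framework}

Write $m=\mu(\vartheta)$ and $m_\eps=\mu(\vartheta_\eps)$. Test the Darcy equation
with $u$ and the heat equation with $\vartheta$. The sum is
$\int mM_0u\cdot u+\kappa_f\|\nabla\vartheta\|_2^2=\int\rho f\cdot u$, so
$\|u\|_2\le\rho^*\|f\|_2/(\mu_*\lambda)$. By \eqref{eq:Lbound}, $w=\LL_mu$
satisfies $\|w\|_\eps\le W_0$. If a prime denotes the value at a second time $t'$,
then
\[
 2\sigma^2\int m\,\D(w-w'):\D\phi
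 =\int M_0(mu-m'u')\cdot\phi-2\sigma^2\int(m-m')\,\D w':\D\phi.
\]
Taking $\phi=w-w'$ gives $\|w-w'\|_\eps\le C|t-t'|$. Therefore
\begin{equation}\label{eq:w}
 w\in W^{1,\infty}(0,T;V_\eps),\qquad \|w\|_\eps\le W_0,\qquad
 \|\partial_tw\|_\eps\le C.
\end{equation}
Introduce the errors and the relative energy
\[
 e=u_\eps-w,\quad d=\rho_\eps-\rho,\quad\theta=\vartheta_\eps-\vartheta,\qquad
 \E=\frac{\sigma^4}2\int\rho_\eps|e|^2+\frac12\|d\|_2^2,
\]
and abbreviate $\dot w=\partial_tw+(u_\eps\cdot\nabla)w$.

\begin{lemma}[Relative-energy inequality]\label{lem:rel}
For almost every $t\in(0,T)$,
\[
 \E(t)+2\mu_*\int_0^t\|e\|_\eps^2\le\E(0)+\int_0^t(R_1+R_2+R_3+R_4),
\]
where
\begin{align*}
 R_1&=\int d\,\big(f\cdot e-(u_\eps-u)\cdot\nabla\rho\big),&
 R_2&=-\int\theta\,g\cdot e,\\
 R_3&=-2\sigma^2\int(m_\eps-m)\,\D w:\D e,&
 R_4&=-\sigma^4\int\rho_\eps e\cdot\dot w.
\end{align*}
\end{lemma}

\begin{proof}
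We first enlarge the classes of test functions, at fixed $\eps$. Solenoidal
$C_c^\infty(\Omega_\eps)$ fields are dense in $V_\eps$. For $\OO=\Omega$ this is
(D). On $\T$, subtract from $\phi\in V_\eps$ its cutoffs $\phi^\sharp$ in all
cells, apply (D) to each of them in $Q_k\setminus T_k$, and mollify the remainder,
which vanishes near the holes. Since
$\rho_\eps u_\eps\otimes u_\eps\in L^1_tL^2_x$, every term of the weak momentum
equation is continuous on $H^1(0,T;V_\eps)$. So $w$, multiplied by a time cutoff,
is an admissible test. With $F_\eps=\rho_\eps f-\vartheta_\eps g$, we obtain for
almost every $t$
\begin{equation}\label{eq:M}
 \Big[\sigma^4\!\int\rho_\eps u_\eps\cdot w\Big]_0^t
 +2\sigma^2\!\int_0^t\!\!\int m_\eps\D u_\eps:\D w
 =\int_0^t\!\!\int\big(F_\eps\cdot w+\sigma^4\rho_\eps u_\eps\cdot\dot w\big).
\end{equation}
Likewise, $u_\eps\in L^\infty_tL^2_x\cap L^2_tL^6_x\subset L^3_{t,x}$. By density,
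the continuity equation gives
\begin{equation}\label{eq:C}
 \Big[\int\rho_\eps\zeta\Big]_0^t
 =\int_0^t\!\!\int\rho_\eps(\partial_t\zeta+u_\eps\cdot\nabla\zeta)
 \qquad\text{for all }\zeta\in W^{1,3/2}((0,T)\times\OO).
\end{equation}
This class contains $\rho$. By \eqref{eq:w} and $H^1\subset L^6$, it also contains
$|w|^2$.

In \eqref{eq:energy}, substitute
$\int\kappa_\eps|\nabla\vartheta_\eps|^2=\int\vartheta_\eps g\cdot u_\eps$. Then
subtract \eqref{eq:M} and add \eqref{eq:C} with $\zeta=\sigma^4|w|^2/2$. This gives
\begin{equation}\label{eq:K}
 \Big[\frac{\sigma^4}2\int\rho_\eps|e|^2\Big]_0^t
 +2\sigma^2\!\int_0^t\!\!\int m_\eps\D u_\eps:\D e
 \le\int_0^t\Big(\int F_\eps\cdot e+R_4\Big).
\end{equation}
Since $e\in V_\eps\subset\Ld$, the lifting equation and Darcy's law give
$2\sigma^2\int m\,\D w:\D e=\int(\rho f-\vartheta g)\cdot e$. Hence
\[
 2\sigma^2\int m_\eps\D u_\eps:\D e
 \ge2\mu_*\|e\|_\eps^2-R_3+\int(\rho f-\vartheta g)\cdot e.
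\]
Also, $F_\eps-(\rho f-\vartheta g)=d\,f-\theta g$.

The integrals $\int\rho_\eps^2$ and $\int\rho^2$ are constant in time, the first
by renormalization and the second because $u\in\Ld$. Taking $\zeta=\rho$ in
\eqref{eq:C}, we find
\[
 \Big[\frac12\|d\|_2^2\Big]_0^t
 =-\int_0^t\!\!\int\rho_\eps(u_\eps-u)\cdot\nabla\rho
 =-\int_0^t\!\!\int d\,(u_\eps-u)\cdot\nabla\rho,
\]
where the last step uses $\int(u_\eps-u)\cdot\nabla\rho^2=0$. Adding this to
\eqref{eq:K} proves the lemma.
\end{proof}

\subsection{Stability and convergence rates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At almost every time, put
\[
 X=\|e\|_\eps,\qquad s=\|w-u\|_2+|\kappa_s-\kappa_f|h^{1/q}+\sigma^{3/2}.
\]
Subtracting the heat equations shows that $\theta=\theta_1+\theta_2$, where the
mean-zero functions $\theta_1,\theta_2$ solve, in the sense of
Lemma~\ref{lem:heat},
\[
 -\Div(\kappa_\eps\nabla\theta_1)=e\cdot g,\qquad
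 -\Div(\kappa_\eps\nabla\theta_2)
 =(w-u)\cdot g+\Div\big((\kappa_\eps-\kappa_f)\nabla\vartheta\big).
\]
Both scalar sources have mean zero, because $g=\nabla F$ and $e,w-u\in\Ld$. The
function $\kappa_\eps-\kappa_f$ is supported in the holes. Thus \eqref{eq:CP},
\eqref{eq:CH} and Lemma~\ref{lem:heat} give
\begin{equation}\label{eq:theta}
\begin{gathered}
 \|\theta_2\|_2\le Cs,\qquad
 \|\theta\|_\infty\le C_HC_P\|g\|_\infty X+Cs,\\
 \|\theta\|_{H^1}+\|u_\eps-u\|_2\le C(X+s).
\end{gathered}
\end{equation}
Moreover, $\int\theta_1g\cdot e=\int\kappa_\eps|\nabla\theta_1|^2\ge0$. Using also
\eqref{eq:w}, \eqref{eq:chi}, \eqref{eq:poincare} and $u_\eps=e+w$, we obtain
\begin{align*}
 R_1&\le C\|d\|_2(X+s),\\
 R_2&\le-\int\theta_2\,g\cdot e\le CsX,\\
 R_3&\le2L_\mu\|\theta\|_\infty W_0X\le\mu_*\chi_0X^2+CsX,\\
 R_4&\le C\sigma^4\big(\|e\|_2\|\partial_tw\|_2
        +\|e\|_4\|u_\eps\|_4\|\nabla w\|_2\big)
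     \le C\sigma^{3/2}X(1+X)\le C\sigma^{3/2}X^2+CsX.
\end{align*}
Let $\gamma=\mu_*(2-\chi_0)/3>0$, and take $\eps$ so small that
$C\sigma^{3/2}\le\gamma$. Young's inequality bounds the mixed terms by
$\gamma X^2+C(\|d\|_2^2+s^2)$. Lemma~\ref{lem:rel} then becomes
\[
 \E(t)+\gamma\int_0^tX^2\le\E(0)+C\int_0^t(\E+s^2).
\]
By Gronwall's lemma, \eqref{eq:theta} and the continuity of $d$ in $L^2$,
\[
 \mathfrak E\le C\Big(\E(0)+\int_0^Ts^2\Big)
 \le C\big(\E(0)+\eta^2+|\kappa_s-\kappa_f|^2h^{2/q}+\sigma^3\big).
\]
This is the version of \eqref{eq:stab} with $w(0)$. Since $\|w(0)-u(0)\|_2\le C$,
we have $\E(0)\le2\mathcal D^0+C\sigma^4$, and \eqref{eq:stab} follows.

For \eqref{eq:rate}, take $q=4$, so that $h^{2/q}\le C\tau^{3/2}\le C\tau$. At
almost every time, apply Corollary~\ref{cor:wall} to $m=\mu(\vartheta)$ and $u$.
It gives $\eta^2\le C(\tau+\sigma^2)$ on the torus or when
$u|_{\partial\Omega}=0$, and $\eta^2\le C(\tau+\sigma)$ otherwise. Inserting
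\eqref{eq:scales} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
Take square roots in \eqref{eq:rate}, and use
$|\mu(\vartheta_\eps)-\mu(\vartheta)|\le L_\mu|\vartheta_\eps-\vartheta|$.
\end{proof}

\end{document}
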